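\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\ma{\mathscr{A}}
\def\mc{\mathscr{C}}
\def\mf{\mathscr{F}}
\def\mh{\mathscr{H}}
\def\mt{\mathscr{T}}
\def\mx{\mathscr{X}}
\def\ge{\geqslant}
\def\le{\leqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\bf A short proof of the product Hilton--Milner theorem for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yao, Liu and Wang determined the $r$-cross $t$-intersecting families of $k$-subspaces of a finite vector space with the largest product of sizes, when the members of no single family share a $t$-subspace. We give a short self-contained proof of their result for the full range of parameters, including the extremal structure. One pigeonhole argument replaces the case analysis of the minimum $t$-covers.
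\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} bounds the size of an intersecting family of sets, and the Hilton--Milner theorem \cite{HM} does so for families without a common element. Frankl and Wang \cite{FW1,FW2} obtained product versions of the latter for pairs of families; see \cite{WL,WZ} for recent improvements. This paper concerns the analogous problem for vector spaces.

Throughout, $V$ has dimension $n$ over $\mathbb{F}_q$, and $\gb{V}{k}$ is the set of its $k$-subspaces. Two subspaces \emph{$t$-intersect} if their intersection has dimension at least $t$. For families of pairwise $t$-intersecting $k$-subspaces, theorems of Erd\H{o}s--Ko--Rado type can be found in \cite{FrW,Hsieh}, and theorems of Hilton--Milner type in \cite{BBC,CLWZ}.

Families $\mf_1,\dots,\mf_r\subseteq\gb{V}{k}$ are \emph{$r$-cross $t$-intersecting} if $\dim(F_1\cap\dots\cap F_r)\ge t$ whenever $F_i\in\mf_i$ for all $i$. For $r=2$ we just say \emph{cross $t$-intersecting}. Cao, Lu, Lv and Wang \cite{CAO} showed that, for large $n$, the product of the sizes is largest only when all members of all the families share a $t$-subspace. Call a family $\mf$ \emph{non-trivial} if it is non-empty and $\dim(\bigcap_{F\in\mf}F)<t$. Yao, Liu and Wang \cite{YLW} solved the problem in which every $\mf_i$ has to be non-trivial.

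Two constructions appear in their answer. Given $T\in\gb{V}{t}$, $L,M\in\gb{V}{k+1}$ with $T\subseteq L\cap M$, and $Z\in\gb{V}{t+2}$, put
\begin{align*}
\mh_1(T,L,M)&=\left\{F\in\gb{V}{k}: T\subsetneq F\cap L\right\}\cup\left\{F\in\gb{M}{k}: T\not\subseteq F\right\},\\
\mh_2(Z)&=\left\{F\in\gb{V}{k}:\dim(F\cap Z)\ge\dim Z-1\right\}.
\end{align*}

\begin{thm}[\cite{YLW}]\label{main1}
Let $t\ge1$, $k\ge t+1$ and $n\ge2k+2t+5$. Among the cross $t$-intersecting pairs of non-trivial subfamilies of $\gb{V}{k}$, let $(\mf_1,\mf_2)$ maximize $|\mf_1||\mf_2|$. Then this pair has one of the following forms.
\begin{itemize}
\item[\rm(i)] $(\mh_1(T,L,M),\mh_1(T,M,L))$, where $T\in\gb{V}{t}$, $L,M\in\gb{V}{k+1}$, $T\subseteq L\cap M$ and $\dim(L\cap M)\ge t+2$.
\item[\rm(ii)] $(\mh_2(Z),\mh_2(Z))$, where $Z\in\gb{V}{t+2}$.
\end{itemize}
For $k>2t+1$ it has form {\rm(i)}. For $k\le2t+1$ it has form {\rm(ii)}, except that form {\rm(i)} is also possible when $(k,t)=(3,1)$.
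\end{thm}

\begin{thm}[\cite{YLW}]\label{main2}
Let $t\ge1$, $3\le r\le k-t+1$ and $n\ge2k+2t+2r+1$. Among the $r$-cross $t$-intersecting $r$-tuples of non-trivial subfamilies of $\gb{V}{k}$, let $(\mf_1,\dots,\mf_r)$ maximize $\prod_{i=1}^r|\mf_i|$. Then $\mf_1=\dots=\mf_r$, and this family is
\begin{itemize}
\item[\rm(i)] $\mh_1(T,M,M)$ with $M\in\gb{V}{k+1}$ and $T\in\gb{M}{t+r-2}$, if $k>2t+2r-3$;
\item[\rm(ii)] $\mh_2(Z)$ with $Z\in\gb{V}{t+r}$, if $k\le2t+2r-3$.
\end{itemize}
\end{thm}

The proof of Theorem \ref{main1} in \cite{YLW} passes to the families $\mt_1,\mt_2$ of $(t+1)$-dimensional $t$-covers of $\mf_1,\mf_2$, defined in Section \ref{sec2}. Most of it is an analysis of the possible shapes of $(\mt_1,\mt_2)$. This takes four subcases with further subdivisions, about ten numerical estimates, and a computation in coordinates for $t=1$. Zhu, Lv and Wang \cite{ZLW} recently treated two dimensions $k_1\ge k_2\ge t+2$ with $n\ge3k_1+k_2-t+5$, again by classifying the shapes and computing in coordinates.

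We show that no such classification is needed. The new step is Lemma \ref{key}: once $|\mt_1||\mt_2|$ exceeds $6/7$ of its value for the better construction, the pigeonhole principle puts $\mt_1\cup\mt_2$ inside one maximal clique of the Grassmann graph. The argument is the same for all $q$, $k$ and $t$, and the two kinds of maximal cliques give the two constructions.

The surrounding steps are streamlined forms of known arguments. The $t$-cover method comes from \cite{BBC,CAO,CLWZ,Hsieh}. The passage to $\mt_1,\mt_2$, the recovery of $\mf_1,\mf_2$ from them, and the reduction of Theorem \ref{main2} to Theorem \ref{main1} follow \cite{YLW}. We prove everything that we use, including the facts that \cite{YLW} quotes from other papers.

\section{Lemmas concerning cross $t$-intersecting families}\label{sec2}

In this section $n$, $k$ and $t$ are as in Theorem \ref{main1}. Write $\theta_j=(q^j-1)/(q-1)$ and
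$$a=\theta_{k-t+1},\qquad b=\theta_{t+2},\qquad c=\theta_{t+1},\qquad m=\max\{a,b\}.$$
Then
\begin{equation}\label{m}
c\ge3,\qquad m>qc,\qquad m\ge q^2+q+1\ge\tfrac73(q+1).
\end{equation}
Let $N_j$ be the number of $k$-subspaces containing a given $(t+j)$-subspace, so $N_j=0$ for $j>k-t$. For $1\le j<k-t$ we have
$$\frac{N_j}{N_{j+1}}=\frac{q^{n-t-j}-1}{q^{k-t-j}-1}\ge q^{n-k}\ge q\cdot q^{k-t+1}\cdot q^{3(t+1)}.$$
Therefore
\begin{equation}\label{N}
N_j\ge2a(c+1)^3N_{j+1}\qquad(j\ge1).
\end{equation}

Put $h_1=|\mh_1(T,L,M)|$, $h_2=|\mh_2(Z)|$ and $h=\max\{h_1,h_2\}$. These numbers depend only on $q,n,k,t$; in particular, $h_1$ does not depend on $\dim(L\cap M)$. The comparison in our first lemma is known from \cite{CLWZ}.

\begin{lem}\label{size}
We have $h>0.99\,mN_1$. If $k>2t+1$, then $h_1>h_2$. If $t+2\le k\le2t+1$, then $h_1\le h_2$, with equality exactly when $(k,t)=(3,1)$.
\end{lem}
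\begin{proof}
A member of $\mh_2(Z)$ contains either $Z$ or exactly one hyperplane of $Z$, so $h_2=N_2+b(N_1-N_2)$. Let $S_1,\dots,S_a$ be the $(t+1)$-subspaces between $T$ and $L$, and let $\ma_i$ consist of the $k$-subspaces containing $S_i$. Then
$$h_1=|\ma_1\cup\dots\cup\ma_a|+q^{k-t+1}\theta_t,\qquad|\ma_i|=N_1,\qquad|\ma_i\cap\ma_j|=N_2\quad(i\ne j).$$
Since $aN_2\le N_1/128$ by (\ref{N}), we get $h_1\ge a(N_1-aN_2)>0.99\,aN_1$ and $h_2>0.99\,bN_1$. If $k>2t+1$, then $a>2b$, and so $h_1>bN_1\ge h_2$.

Let $k=t+2$, so that $N_2=1$. Each of the $\theta_3$ subspaces of dimension $k$ between $T$ and $L$ lies in $q+1$ of the $\ma_i$, and any other $k$-subspace lies in at most one. Thus $h_1=\theta_3(N_1-q)+q^3\theta_t$, and
$$h_2-h_1=q^3\theta_{t-1}(N_1-q-1).$$
This is zero for $t=1$ and positive for $t\ge2$.

Let $t+3\le k\le2t+1$, so that $a\le b$ and $N_3\ge1$. Number the $S_i$ so that $\dim(S_1+S_2+S_3)=t+3$. Each $\ma_i$ with $i\ge2$ has $N_1-N_2$ members outside $\ma_1$, and $\ma_3$ has only $N_1-2N_2+N_3$ members outside $\ma_1\cup\ma_2$. As $N_2-N_3>ac>q^{k-t+1}\theta_t$ by (\ref{N}), we obtain
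\[h_1\le N_2+a(N_1-N_2)-(N_2-N_3)+q^{k-t+1}\theta_t<h_2.\qedhere\]
\end{proof}

A \emph{$t$-cover} of a family is a subspace that $t$-intersects all its members. Every $t$-cover of a non-trivial family has dimension at least $t+1$. The next two lemmas are the standard branching step and its consequence; compare \cite[Lemmas 2.4 and 2.5]{CAO} and \cite[Lemmas 2.2 and 2.4]{YLW}.

\begin{lem}\label{branch}
Suppose that a subspace $X$ is not a $t$-cover of $\mf\subseteq\gb{V}{k}$. Then there is a list of at most $a$ subspaces of dimension $\dim X+1$ such that every $t$-cover of $\mf$ containing $X$ contains one of them.
\end{lem}
\begin{proof}
Take $F\in\mf$ with $\dim(X\cap F)\le t-1$, and a $(k-t+1)$-subspace $W$ of $F$ with $W\cap X=0$. A subspace that $t$-intersects $F$ contains a $1$-subspace $P$ of $W$. The subspaces $X+P$ form the required list.
\end{proof}

\begin{lem}\label{covers}
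Let $\mf_1,\mf_2\subseteq\gb{V}{k}$ be non-trivial and cross $t$-intersecting, and let $\mt_i$ be the set of $(t+1)$-dimensional $t$-covers of $\mf_i$. If $|\mf_1||\mf_2|\ge h^2$, then $|\mt_1||\mt_2|>\frac67m^2$.
\end{lem}
\begin{proof}
By Lemma \ref{size}, $|\mf_1||\mf_2|>0.98\,m^2N_1^2$. Let $t+i$ and $t+j$ be the least dimensions of a $t$-cover of $\mf_1$ and of $\mf_2$, respectively, so $i,j\ge1$. Fix a $(t+i)$-dimensional $t$-cover of $\mf_1$. It has $\prod_{l=1}^i(\theta_{t+l}/\theta_l)\le c^i$ subspaces of dimension $t$, and every member of $\mf_1$ contains one of them. The members of $\mf_1$ are $t$-covers of $\mf_2$, whereas no subspace of dimension less than $t+j$ is. Hence $j$ rounds of Lemma \ref{branch} give a set $\mx_1$ of at most $c^ia^j$ subspaces of dimension $t+j$ such that every member of $\mf_1$ contains one of them. Construct $\mx_2$ for $\mf_2$ in the same way. Then
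$$|\mf_1||\mf_2|\le c^ia^jN_j\cdot c^ja^iN_i=(ac)^iN_i\cdot(ac)^jN_j.$$
By (\ref{N}), $(ac)^lN_l$ is non-increasing in $l$. If $(i,j)\ne(1,1)$, the right side is thus at most $(ac)^3N_1N_2\le a^2N_1^2/2$, which is too small. So $i=j=1$.

Now each of the at most $(ac)^2$ pairs $(X_1,X_2)\in\mx_1\times\mx_2$ extends to at most $N_1^2$ pairs in $\mf_1\times\mf_2$. By Lemma \ref{branch}, it extends to at most $aN_2N_1$ pairs unless $X_1\in\mt_2$ and $X_2\in\mt_1$. Using (\ref{N}) and $(c+1)^3\ge6c^2$, we get
$$0.98\,m^2<\frac{|\mf_1||\mf_2|}{N_1^2}\le|\mt_1||\mt_2|+\frac{a^3c^2N_2}{N_1}\le|\mt_1||\mt_2|+\frac{m^2}{12}.$$
The lemma follows because $0.98-\frac1{12}>\frac67$.
\end{proof}

The \emph{star} of a $t$-subspace $T$ is the set of $(t+1)$-subspaces containing $T$. The \emph{top} of a $(t+2)$-subspace $Z$ is $\gb{Z}{t+1}$. By a \emph{clique} we mean a star or a top. These are the maximal cliques of the Grassmann graph on $\gb{V}{t+1}$ (see \cite[Section 9.3]{BCN}), but we need only the following elementary facts, versions of which are also used in \cite{YLW,ZLW}.

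\begin{lem}\label{geom}
Let $T\in\gb{V}{t}$, $Z\in\gb{V}{t+2}$, and let $X$ be a subspace of $V$.
\begin{itemize}
\item[\rm(i)] If $T\not\subseteq X$ and $X$ $t$-intersects a member $S$ of the star of $T$, then $S\subseteq T+X$ and $\dim(T+X)=\dim X+1$.
\item[\rm(ii)] If $\dim(X\cap Z)\le t$, then $X$ $t$-intersects at most $q+1$ members of the top of $Z$.
\item[\rm(iii)] If $\dim X=t+1$ and $X$ $t$-intersects two distinct members $S,S'$ of the star of $T$, then $X$ belongs to this star or to the top of $S+S'$.
\item[\rm(iv)] If $\dim X=t+1$ and $X$ $t$-intersects more than $q+1$ members of a clique, then $X$ belongs to that clique.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from $X\subsetneq T+X\subseteq S+X$ and $\dim(S+X)\le\dim X+1$. In (ii), if $X$ $t$-intersects a member $S$ of the top, then $X\cap Z$ has dimension $t$, and $S$ is one of the $q+1$ subspaces strictly between $X\cap Z$ and $Z$. This also proves (iv) for tops.

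Finally, let $\dim X=t+1$ and $T\not\subseteq X$. By (i), any member of the star of $T$ that $t$-intersects $X$ lies strictly between $T$ and $T+X$, and $T+X$ then has dimension $t+2$. So there are at most $q+1$ such members, and any two of them span $T+X$. This proves (iii), and (iv) for stars.
\end{proof}

\begin{lem}\label{key}
Let $\mt_1,\mt_2\subseteq\gb{V}{t+1}$ be cross $t$-intersecting, and suppose that each of them has at most $m$ members in any star. If $|\mt_1||\mt_2|>\frac67m^2$, then $\mt_1\cup\mt_2$ is contained in a clique.
\end{lem}
\begin{proof}
We use (\ref{m}) throughout. Each family is covered by $c$ stars, namely those of the hyperplanes of a fixed member of the other family. In particular $|\mt_i|\le cm<m^2/2$ for both $i$, so each family has at least two members.

Suppose that no star contains two members of $\mt_1$. Then $|\mt_1|\le c$. Moreover no star contains all of $\mt_1$, so by Lemma \ref{geom}(iv) every star contains at most $q+1$ members of $\mt_2$. This gives
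$$|\mt_1||\mt_2|\le(q+1)c^2<\frac{q+1}{q^2}\,m^2\le\frac34m^2,$$
a contradiction. Thus some star contains two members of $\mt_1$, and by Lemma \ref{geom}(iii), $\mt_2$ is covered by one star and one top. By symmetry, so is $\mt_1$.

A top has $b\le m$ members. Hence both families have at most $2m$ members, and therefore both have more than $\frac37m\ge q+1$ members. The larger one, say $\mt_1$, has more than $\frac67m\ge2(q+1)$ members, so one of the two cliques covering it contains more than $q+1$ of them. Call this clique $\mc$. Lemma \ref{geom}(iv) gives $\mt_2\subseteq\mc$. Since $|\mt_2|>q+1$, it then gives $\mt_1\subseteq\mc$.
\end{proof}

\section{Proof of main results}

We treat two families first; the case $r\ge3$ will follow from it.

\subsection{Proof of Theorem \ref{main1}}

Both pairs in the theorem are cross $t$-intersecting. For (ii), this holds because hyperplanes of $Z$ $t$-intersect. For (i), a hyperplane of $L$ $t$-intersects every subspace that meets $L$ in dimension at least $t+1$, and all members of $\mh_1(T,L,M)$ do so because $\dim(L\cap M)\ge t+2$. The same holds with $L$ and $M$ exchanged, and in the remaining pairs both subspaces contain $T$. Furthermore, $\mh_1(T,L,M)$ contains all hyperplanes of $M$, and $\mh_2(Z)$ contains all hyperplanes of any $(k+1)$-subspace through $Z$. So each of these families has common intersection $0$, and a maximizing pair satisfies
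\begin{equation}\label{low}
|\mf_1||\mf_2|\ge h^2.
\end{equation}

Let $\mt_i$ be the set of $(t+1)$-dimensional $t$-covers of $\mf_i$. Given $S_1\in\mt_1$ and $S_2\in\mt_2$, use $n\ge k+t+1$ to choose a $k$-subspace $F$ with $F\cap(S_1+S_2)=S_2$. It is a $t$-cover of $\mf_2$, so it lies in $\mf_1$ by maximality, and $\dim(S_1\cap S_2)=\dim(S_1\cap F)\ge t$. Thus $\mt_1$ and $\mt_2$ are cross $t$-intersecting. No $t$-subspace is a $t$-cover of $\mf_i$, so by Lemma \ref{branch} a star contains at most $a\le m$ members of $\mt_i$.

By Lemmas \ref{covers} and \ref{key}, $\mt_1\cup\mt_2$ lies in a clique $\mc$. In particular $|\mt_1|,|\mt_2|\le m$, and Lemma \ref{covers} yields
\begin{equation}\label{many}
|\mt_i|>\tfrac67m>\max\{q+1,\theta_{k-t}\}\qquad(i=1,2).
\end{equation}

\medskip
\noindent{\bf Case 1.} $\mc$ is the top of some $Z\in\gb{V}{t+2}$.
\medskip

By (\ref{many}) and Lemma \ref{geom}(ii), we have $\mf_1,\mf_2\subseteq\mh_2(Z)$. By (\ref{low}), both inclusions are equalities and $h_2=h$.

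\medskip
\noindent{\bf Case 2.} $\mc$ is the star of some $T\in\gb{V}{t}$.
\medskip

Let $M$ and $L$ be the sums of the members of $\mt_1$ and of $\mt_2$, respectively. By (\ref{many}), both have dimension at least $k+1$. Some $F\in\mf_1$ does not contain $T$, and for every such $F$, Lemma \ref{geom}(i) shows that $M$ lies in the $(k+1)$-subspace $T+F$. Hence $M=T+F$. Likewise $L=T+G$ has dimension $k+1$ for every $G\in\mf_2$ not containing $T$. Fix such a $G$. If $T\subseteq F\in\mf_1$, then $F\cap L\supseteq T+(F\cap G)\supsetneq F\cap G$, so $\dim(F\cap L)\ge t+1$. This and the symmetric argument give
$$\mf_1\subseteq\mh_1(T,L,M),\qquad\mf_2\subseteq\mh_1(T,M,L).$$
By (\ref{low}), both inclusions are equalities and $h_1=h$.

Put $D=L\cap M$. If $F\in\mf_1$ and $G\in\mf_2$ do not contain $T$, then $D\supseteq T+(F\cap G)$, so $\dim D\ge t+1$. Thus $D$ has two distinct hyperplanes $D_1,D_2$ not containing $T$. Choose hyperplanes $F'$ of $M$ and $G'$ of $L$ with $F'\cap D=D_1$ and $G'\cap D=D_2$. Then $F'\in\mf_1$ and $G'\in\mf_2$, whence $t\le\dim(F'\cap G')=\dim D-2$. So the pair has form (i).

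\medskip
In both cases $|\mf_1||\mf_2|=h^2$. Case 1 requires $h_2\ge h_1$ and Case 2 requires $h_1\ge h_2$, so for $k\ge t+2$ the last assertions of the theorem follow from Lemma \ref{size}. For $k=t+1$, form (i) forces $L=M$ and $\mh_1(T,L,L)=\gb{L}{k}=\mh_2(L)$, which is form (ii). \qed

\subsection{Proof of Theorem \ref{main2}}

Put $s=t+r-2$. Then $s\ge2$, $k\ge s+1$ and $n\ge2k+2s+5$, so Theorem \ref{main1} applies with $s$ in place of $t$. In this subsection $T$, $Z$ and $h$ refer to the parameter $s$.

Any $r$ members of $\mh_2(Z)$ meet in dimension at least $s+2-r=t$. Now take $r$ members of $\mh_1(T,M,M)$. Each meets $T$ in dimension at least $s-1$, and $M$ in dimension at least $s+1$. If two of them contain $T$, then all $r$ meet in dimension at least $s-(r-2)=t$. Otherwise $r-1$ of them are hyperplanes of $M$, and all $r$ meet in dimension at least $s+1-(r-1)=t$. Both families have common intersection $0$, so $\prod_{i=1}^r|\mf_i|\ge h^r$.

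Let $i\ne j$, $A\in\mf_i$ and $B\in\mf_j$. Intersect $A\cap B$ successively with one member of each of the other $r-2$ families. The current subspace always has dimension at least $t$, so by non-triviality the next member can be chosen not to contain it. The dimension then drops at every step, and so $\dim(A\cap B)\ge t+r-2=s$.

Hence $\mf_i$ and $\mf_j$ are cross $s$-intersecting, and Theorem \ref{main1} gives $|\mf_i||\mf_j|\le h^2$. Multiplying over all pairs and comparing with the lower bound, we see that equality holds for every pair. For distinct $i,j,l$, Theorem \ref{main1} also gives $|\mf_i\cup\mf_j||\mf_l|\le h^2$, which forces $\mf_i=\mf_j$. So all the families equal one family $\mf$, and $(\mf,\mf)$ is a maximizing pair for the parameter $s$.

If $k\le2s+1=2t+2r-3$, then $\mf=\mh_2(Z)$ for some $Z$, because $s\ne1$. If $k>2s+1$, then $\mf=\mh_1(T,L,M)=\mh_1(T,M,L)$ for some $T,L,M$, and any $F\in\mf$ not containing $T$ gives $M=T+F=L$. \qed

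\medskip
\noindent{\bf Remark.} The proof of Theorem \ref{main1} uses the bound on $n$ only through $q^{n-k}\ge2a(c+1)^3$ and $n\ge k+t+1$. Since $a<\frac{q}{q-1}q^{k-t}$ and $c+1\le(1+\frac2q)q^t$, that theorem also holds for $n\ge2k+2t+3$ when $q\ge3$, and for $n\ge2k+2t+1$ when $q\ge7$.

\end{document}
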